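# A short proof of the Feynman–Kac formula for stochastic Dirichlet problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér and Gyöngy represented the solution of a linear parabolic SPDE, with random adapted coefficients and zero Dirichlet condition, as an average over inverse characteristics stopped at the boundary. We give a short proof in which the boundary is replaced by a bounded killing potential. It uses forward Itô calculus, a change of variables and an interior energy estimate. It applies to every bounded open set and needs no Hölder regularity of the data.

## 1. Introduction

**Previous results.** On the whole space, representations of solutions of linear SPDEs by stochastic characteristics go back to Krylov and Rozovskii [7], Kunita [8] and Krylov [5]. Flandoli and Schaumlöffel [2] treated the Dirichlet problem with deterministic coefficients and no free terms.

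For random adapted coefficients, the backward characteristics are not defined in the Itô sense, and the exit time of the inverse flow is not a stopping time. The formula in this case is due to Gerencsér and Gyöngy [4, Theorem 2.2], for bounded $C^2$ domains and Hölder data. We know of no other proof in that generality. Theirs has three stages.

1. For deterministic coefficients, a formula is obtained in terms of backward flows, following [2, 7]. It is then rewritten by inverting a flow in $\mathbb R^{d+2}$.
2. These formulas are concatenated to cover random coefficients that are piecewise constant in time.
3. General coefficients are reached by approximation. This uses a limit theorem for inverse flows, pointwise stability of solutions from the weighted Sobolev theory of SPDEs, and uniform convergence of the weights. It also needs a proof that characteristics do not touch the boundary without crossing it.

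**What is new.** We prove the full theorem without any of these stages. We keep the coefficients and the flow fixed, and kill the characteristics at rate $n^4$ within distance $2/n$ of the complement of the domain. There are three lemmas.

- The killed formula solves the equation with a potential, in the sense of distributions (Lemma 1).
- It converges to the stopped formula path by path (Lemma 2).
- After a cutoff it is bounded in $H^1_0$, which gives the boundary condition in the limit (Lemma 3).

Beyond elementary stochastic calculus we use two standard results, both stated below. One is the $C^1$ flow theorem, which is needed to state the formula. The other is Itô's formula for the squared $L^2$ norm, used only for uniqueness. We assume no Feynman–Kac formula, deterministic or stochastic, and we do not use the Itô–Wentzell formula.

The same proof gives more than [4]: the domain may be any bounded open set, ellipticity is needed only inside it, and the data need only lie in $L^2$ or $H^1$.

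**Credit for the ideas.** For the heat semigroup, imposing the Dirichlet condition by a potential that is large near the boundary is classical. See Simon [12, Theorem 21.1] and [1, Appendix B]. From that argument we borrow the use of Hölder continuity of paths, and of a potential that dominates the gradients of cutoffs. Lemma 1 is a weighted-particle computation of the kind used in filtering and in [9]. The commutator bound in Lemma 3 goes back to Friedrichs [3].

## 2. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions and carry independent $(\mathcal F_t)$-Wiener processes $w^1,w^2,\dots$. Let $\hat w$ be a $d$-dimensional Wiener process on a second space $(\hat\Omega,\hat P)$. We write $E$ and $\hat E$ for integration with respect to $P$ and $\hat P$. Repeated indices are summed.

Let $D\subset\mathbb R^d$ be a bounded open set, and let $B$ be an open ball containing $\bar D$. Consider
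$$
du=(Lu+f)\,dt+(M^ku+g^k)\,dw^k\ \text{ in }(0,T]\times D,\qquad u|_{\partial D}=0,\qquad u_0=\psi, \tag{1}
$$
where
$$
L=a^{ij}\partial_i\partial_j+b^i\partial_i+c,\qquad M^k=\sigma^{ik}\partial_i+\mu^k,\qquad a=\tfrac12(\sigma\sigma^*+\rho\rho^*).
$$
Here $\rho$ is a $d\times d$ matrix, and sequences indexed by $k$ are measured in $\ell_2$. The coefficients and $f,g$ are predictable random fields on $\mathbb R^d$, and $\psi$ is an $\mathcal F_0$-measurable random field. All of them vanish outside $B$. We assume the following, for some $\alpha\in(0,1)$ and $K,\lambda>0$.

**(A1)** For all $(t,\omega)$, the $C^{2+\alpha}$ norms of $\sigma,\rho$, the $C^{1+\alpha}$ norms of $b,\mu$, and $\sup|c|$ are at most $K$.

**(A2)** $\rho\rho^*\ge\lambda I$ on $D$.

**(A3)** The data satisfy
$$
\Lambda:=E\Big[\|\psi\|_{L^2(B)}^2+\int_0^T\big(\|f_t\|_{L^2(B)}^2+\|g_t\|_{H^1(B)}^2\big)\,dt\Big]<\infty .
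$$

If $\partial D$ has positive Lebesgue measure, we also set $\psi=0$ on $\partial D$, which does not affect (1). Otherwise, and in particular for a $C^2$ domain, nothing is required of $\psi$ on $\partial D$.

Throughout, $C$ denotes constants depending only on $d,K,\lambda,T$.

### Solutions

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. Let $\mathbb L$ and $\mathbb H$ be the Hilbert spaces of predictable, $dt\otimes P$-square integrable processes with values in $L^2(D)$ and $H^1_0(D)$, respectively. The formal adjoints of $L$ and $M^k$ are
$$
L^*\phi=\partial_i\partial_j(a^{ij}\phi)-\partial_i(b^i\phi)+c\phi,\qquad M^{k*}\phi=-\partial_i(\sigma^{ik}\phi)+\mu^k\phi .
$$

Let $V:\mathbb R^d\to[0,\infty)$ be bounded and Borel. A **$V$-solution** is a process $z\in\mathbb L$, with $z_t\in L^2(\Omega\times D)$ for every $t$, such that for every $t\in[0,T]$ and $\phi\in C_c^\infty(D)$, almost surely,
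$$
\begin{aligned}
(z_t,\phi)=(\psi,\phi)&+\int_0^t\big[(z_s,L^*\phi-V\phi)+(f_s,\phi)\big]\,ds\\
&+\int_0^t\big[(z_s,M^{k*}\phi)+(g^k_s,\phi)\big]\,dw^k_s .
\end{aligned}\tag{2}
$$
This notion involves no boundary condition and no derivatives of $z$. As usual, a **solution of (1)** is a $0$-solution that belongs to $\mathbb H$.

### Characteristics

Let $\sigma^k$ and $\rho^r$ be the columns of $\sigma$ and $\rho$. List them together as $\theta^l$, and list the corresponding processes $w^k,\hat w^r$ as $W^l$. Thus $2a^{ij}=\theta^{il}\theta^{jl}$. Put
$$
\xi=\theta^{il}\partial_i\theta^l,\qquad \beta=\xi-b+\mu^k\sigma^k,
$$
and consider, on $\Omega\times\hat\Omega$,
$$
dY_t=\beta_t(Y_t)\,dt-\theta^l_t(Y_t)\,dW^l_t,\qquad Y_0=y. \tag{3}
$$
The coefficients of (3) are predictable and uniformly bounded in $C^{1+\alpha}$.

**Flow theorem** ([8, §4.6]; [10, Theorem 2.1 and §3.2]). *An equation with such coefficients has a version of its solution for which, almost surely, every $Y_t$ is a $C^1$ diffeomorphism of $\mathbb R^d$, and $Y$, $Y^{-1}$, $\nabla Y$ are continuous in time and space. The matrix $\nabla Y$ solves the equation obtained by differentiating in $y$.*

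The flow fixes all points outside $B$, so it maps $B$ onto itself. With $J_t=\det\nabla Y_t>0$, we have
$$
\int_BJ_t(y)F(Y_t(y))\,dy=\int_BF(x)\,dx \tag{4}
$$
for nonnegative or integrable $F$.

Put $\bar c=c-\sigma^k\cdot\nabla\mu^k$ and $\bar f=f-\sigma^k\cdot\nabla g^k$. Define $\eta_t(y)>0$ and $U_t(y)$ by
$$
\begin{aligned}
d\eta&=\bar c\,\eta\,dt+\mu^k\eta\,dw^k, &\eta_0&=1,\\
dU&=(\bar c\,U+\bar f)\,dt+(\mu^kU+g^k)\,dw^k,\qquad &U_0&=0,
\end{aligned}\tag{5}
$$
with the coefficients and free terms evaluated at $(t,Y_t(y))$.

By (4) and (A3), and because $J$ is positive and continuous, $\bar f$ and $g$ are square integrable along almost every characteristic. So (5) makes sense for almost every $y$. We take any jointly measurable versions that are continuous in $t$. Since $Y_t$ preserves null sets, this choice affects the next definition only on a null set.

For $x\in D$, put $y=Y_t^{-1}(x)$ and
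$$
\gamma=\gamma_{t,x}=\sup\big(\{0\}\cup\{s\in[0,t]:Y_s(y)\notin D\}\big),
$$
$$
R_t(x)=\psi(y)\eta_t(y)\mathbf 1_{\gamma=0}+U_t(y)-U_\gamma(y)\frac{\eta_t(y)}{\eta_\gamma(y)} .
$$
Let $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus D)$. For $0<s\le t$ we have $\gamma\ge s$ exactly when $\min_{r\in[s,t]}\delta(Y_r(y))=0$. Hence $\gamma$ and $R$ are jointly measurable.

**Theorem.** *Assume (A1)–(A3). Then $R_t\in L^2(\Omega\times\hat\Omega\times D)$ for every $t$, and $v=\hat ER$ is a solution of (1). Every solution $u$ of (1) satisfies, for every $t\in[0,T]$,*
$$
u_t(x)=\hat E\,R_t(x)\qquad dx\otimes dP\text{-almost everywhere.}
$$

This contains Theorem 2.2 of [4]. Assumptions 2.1–2.3 there imply (A1)–(A3), and the solution considered there is a solution in the above sense. In the notation of [4], the flow property gives $Y_{s,t}^{-1}(x)=Y_s(Y_t^{-1}(x))$. So our $\gamma$ and $v$ are those of [4].

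## 3. Proof

### 3.1. Killing at a bounded rate

For a bounded Borel function $V\ge0$, define along each characteristic
$$
A_t=\int_0^tV(Y_s)\,ds,\qquad N_t=\psi(y)+\frac{U_t}{\eta_t},\qquad Q_t=\int_0^tN_s\,e^{A_s-A_t}\,dA_s .
$$
Set
$$
Z_t=\eta_t(N_t-Q_t),\qquad R^V_t(x)=Z_t(Y_t^{-1}(x)). \tag{6}
$$

**Lemma 1.** *For every $t$ we have $E\hat E\int_B|R^V_t|^2dx\le C\Lambda$, with $C$ independent of $V$. The restriction of $z=\hat ER^V$ to $D$ is a $V$-solution.*

**Proof.** We regard $y\in B$ as a uniformly distributed random variable known at time $0$, so that all processes live on $\Omega\times\hat\Omega\times B$. Write $\Pi X=\hat E\int_BX\,dy$. In the differentials below, functions of the space variable are evaluated at $Y_t$.

*Equations for $Z$ and $J$.* We have $dQ=(N-Q)V\,dt$ and $Z=\psi(y)\eta+U-\eta Q$. Hence (5) gives
$$
dZ=\big((\bar c-V)Z+\bar f\big)\,dt+(\mu^kZ+g^k)\,dw^k,\qquad Z_0=\psi(y). \tag{7}
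$$
Next, $d\nabla Y=(\nabla\beta\,dt-\nabla\theta^l\,dW^l)\nabla Y$. Itô's formula and the expansion
$$
\det(I+X)=1+\operatorname{tr}X+\tfrac12\big((\operatorname{tr}X)^2-\operatorname{tr}X^2\big)+O(|X|^3)
$$
give
$$
dJ=J(\operatorname{div}\beta+\nu)\,dt-J\operatorname{div}\theta^l\,dW^l,\qquad
\nu=\tfrac12\big(\operatorname{div}\theta^l\operatorname{div}\theta^l-\partial_j\theta^{il}\partial_i\theta^{jl}\big). \tag{8}
$$
This is a linear equation with bounded coefficients, so $E\Pi\sup_tJ_t<\infty$.

*The $L^2$ bound.* Since $V\ge0$, equations (7) and (8) show that the drift of $JZ^2$ is at most $CJ(Z^2+\bar f^2+|g|^2)$. Thus $e^{-Ct}J_tZ_t^2$ is at most
$$
\psi(y)^2+C\int_0^tJ(\bar f^2+|g|^2)\,ds
$$
plus a local martingale starting at zero. Localization, Fatou's lemma and (4) give
$$
E\hat E\int_B|R_t^V|^2dx=E\Pi(J_tZ_t^2)\le C\Lambda. \tag{9}
$$
The processes $Z$ and $Y^{-1}$ are continuous in time and adapted. By Fubini's theorem $z$ has a predictable version, and so $z\in\mathbb L$.

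*The equation along one characteristic.* Let $\phi\in C_c^\infty(D)$. Leibniz's rule gives
$$
2\partial_ia^{ij}-\xi^j=\theta^{jl}\operatorname{div}\theta^l,\qquad \partial_i\partial_ja^{ij}-\operatorname{div}\xi=\nu .
$$
Using first (3) and (8), and then these two identities, we get
$$
\begin{aligned}
d(J\phi)&=J\big[a^{ij}\partial_i\partial_j\phi+(\operatorname{div}\theta^l)\,\theta^l\cdot\nabla\phi+\nu\phi+\operatorname{div}(\beta\phi)\big]dt-J\operatorname{div}(\theta^l\phi)\,dW^l\\
&=J\big[\partial_i\partial_j(a^{ij}\phi)-\operatorname{div}(b\phi)+\operatorname{div}(\mu^k\sigma^k\phi)\big]dt-J\operatorname{div}(\theta^l\phi)\,dW^l .
\end{aligned}
$$
The covariation of $J\phi$ with $Z$ has differential $-J(\mu^kZ+g^k)\operatorname{div}(\sigma^k\phi)\,dt$. Also,
$$
\begin{aligned}
\operatorname{div}(\mu^k\sigma^k\phi)-\mu^k\operatorname{div}(\sigma^k\phi)&=(c-\bar c)\phi,\\
\operatorname{div}(g^k\sigma^k\phi)-g^k\operatorname{div}(\sigma^k\phi)&=(f-\bar f)\phi .
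\end{aligned}
$$
The product rule therefore yields
$$
\begin{aligned}
d(JZ\phi)={}&J\big[Z(L^*\phi-V\phi)+f\phi-\operatorname{div}(g^k\sigma^k\phi)\big]\,dt\\
&+J\big[ZM^{k*}\phi+g^k\phi\big]\,dw^k-JZ\operatorname{div}(\rho^r\phi)\,d\hat w^r .
\end{aligned}\tag{10}
$$

*Averaging.* If $H,\hat H$ are predictable and $E\Pi\big[\big(\int_0^T(|H|^2+|\hat H|^2)\,ds\big)^{1/2}\big]<\infty$, then
$$
\Pi\Big[\int_0^tH^k\,dw^k+\int_0^t\hat H^r\,d\hat w^r\Big]=\int_0^t\Pi H^k\,dw^k\quad\text{a.s.} \tag{11}
$$
Indeed, (11) holds for bounded step processes with finitely many nonzero components, because $w$ does not depend on $(\hat\omega,y)$ and the increments of $\hat w$ are centred and independent of the past. Such processes are dense for the stated norm. Both sides of (11) are continuous from that norm to $L^1(\Omega)$, by the inequalities of Davis and Minkowski.

All integrands in (10) are bounded by a constant times $JS$, where $S=|Z|+|f|+|g|+|\nabla g|$. By Cauchy–Schwarz, (4) and (9),
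$$
E\Pi\Big[\Big(\int_0^TJ^2S^2ds\Big)^{1/2}\Big]\le\big(E\Pi\sup_tJ_t\big)^{1/2}\Big(E\Pi\int_0^TJS^2ds\Big)^{1/2}<\infty .
$$
So we may apply $\Pi$ to (10), using (11) and Fubini's theorem.

By (4), $\Pi[J_tZ_tF(Y_t)]=(z_t,F)$ for every bounded $F=F(\omega,x)$ vanishing outside $D$. Likewise, the terms with $f\phi$ and $g^k\phi$ give $(f,\phi)$ and $(g^k,\phi)$. The remaining drift term gives $-\int_B\operatorname{div}(g^k\sigma^k\phi)\,dx=0$. The result is (2). ∎

### 3.2. The pathwise limit

Let
$$
V_n=n^4\,\mathbf 1_{\{\delta\le2/n\}},
$$
and write $A^n,Q^n,Z^n,R^n$ for the objects of §3.1 with $V=V_n$. Note that $Y$, $\eta$ and $N$ do not depend on $n$.

**Lemma 2.** *For every $t$, we have $R^n_t\to R_t$ almost everywhere on $\Omega\times\hat\Omega\times D$.*

**Proof.** Since $Y_t$ preserves null sets, it suffices to show that $Z^n_t(y)\to R_t(Y_t(y))$ for almost every $(\omega,\hat\omega,y)$ with $Y_t(y)\in D$.

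The coefficients of (3) are bounded, so $E\hat E|Y_s-Y_r|^8\le C|s-r|^4$. By Kolmogorov's criterion we may assume that
$$
|Y_s-Y_r|\le\Gamma|s-r|^{1/3}
$$
for all $s,r$, with a finite $\Gamma\ge1$ depending on the path. By our convention on $\partial D$, we may also assume that $y\notin\partial D$ or $\psi(y)=0$.

*Case 1: the path stays in $D$ on $[0,t]$.* Then $\delta(Y_s)$ has a positive minimum on $[0,t]$. For large $n$ we get $Q^n_t=0$, so $Z^n_t=\psi(y)\eta_t+U_t$. This equals $R_t(Y_t(y))$, because $\gamma=0$.

*Case 2: the path meets $\mathbb R^d\setminus D$ during $[0,t]$.* Then $\gamma<t$, $Y_\gamma\notin D$, and the path lies in $D$ on $(\gamma,t]$.

If $s>\gamma$, then $A^n_t-A^n_s=0$ for large $n$, as in Case 1. If $s\le\gamma$, the bound $\delta(Y_r)\le\Gamma|r-\gamma|^{1/3}$ gives
$$
A^n_t-A^n_s\ \ge\ A^n_t-A^n_\gamma\ \ge\ n^4\min\{t-\gamma,(\Gamma n)^{-3}\}\ \to\ \infty .
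$$
Thus the nondecreasing functions $s\mapsto e^{A^n_s-A^n_t}$ converge to $\mathbf 1_{s>\gamma}$ at every point of $[0,t]$. Their Stieltjes measures $e^{A^n_s-A^n_t}dA^n_s$ therefore converge weakly to the unit mass at $\gamma$. Since $N$ is continuous, $Q^n_t\to N_\gamma$, and
$$
Z^n_t\to\eta_t(N_t-N_\gamma)=U_t-U_\gamma\frac{\eta_t}{\eta_\gamma}.
$$
This equals $R_t(Y_t(y))$, because in the present case $\gamma=0$ forces $y\in\partial D$, and hence $\psi(y)=0$. ∎

### 3.3. An interior energy estimate

**Lemma 3.** *Let $z$ be a $V$-solution. Let $\chi:\mathbb R^d\to[0,1]$ be Lipschitz, with compact support in $D$, and suppose that $|\nabla\chi|^4\le V$ almost everywhere. Then $\chi^2z\in\mathbb H$ and*
$$
\|\chi^2z\|_{\mathbb H}^2\le C\big(\Lambda+\|z\|_{\mathbb L}^2\big),
$$
*with $C$ independent of $V$ and $\chi$.*

**Proof.** Put $\zeta=\chi^2$ and $\Lambda'=\Lambda+\|z\|_{\mathbb L}^2$. The hypothesis gives
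$$
|\nabla\zeta|^2\le4\zeta\sqrt V. \tag{12}
$$
Extend $z$ by zero outside $D$. Let a superscript $\varepsilon$ denote convolution with a standard mollifier $\kappa_\varepsilon$ of radius $\varepsilon<\min_{\operatorname{supp}\zeta}\delta$, and put $h=z^\varepsilon$.

For a Lipschitz function $\Phi$, scalar or $\ell_2$-valued,
$$
\partial_j(\Phi z)^\varepsilon(x)-\Phi(x)\partial_jh(x)=\int\big(\Phi(x')-\Phi(x)\big)z(x')\,(\partial_j\kappa_\varepsilon)(x-x')\,dx'. \tag{13}
$$
The $L^2$ norm of (13) is at most $C\operatorname{Lip}(\Phi)\|z\|$, because $\varepsilon\|\nabla\kappa_\varepsilon\|_{L^1}$ does not depend on $\varepsilon$.

In the sense of distributions,
$$
Lz=\partial_i\partial_j(a^{ij}z)+\partial_i(p^iz)+qz,\qquad M^kz=\partial_i(\sigma^{ik}z)+m^kz,
$$
with the bounded coefficients
$$
p^i=b^i-2\partial_ja^{ij},\qquad q=c-\partial_ib^i+\partial_i\partial_ja^{ij},\qquad m^k=\mu^k-\partial_i\sigma^{ik}.
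$$
For $x$ with $\delta(x)>\varepsilon$, take $\phi=\kappa_\varepsilon(x-\cdot)$ in (2). This gives the scalar Itô equation
$$
dh=\big[\partial_i(a^{ij}\partial_jh+F^i)+F^0-(Vz)^\varepsilon\big]dt+\big[\sigma^{ik}\partial_ih+G^k\big]dw^k,\qquad h_0=\psi^\varepsilon,
$$
where
$$
\begin{aligned}
F^i&=\partial_j(a^{ij}z)^\varepsilon-a^{ij}\partial_jh+(p^iz)^\varepsilon,\qquad F^0=(qz+f)^\varepsilon,\\
G^k&=\partial_i(\sigma^{ik}z)^\varepsilon-\sigma^{ik}\partial_ih+(m^kz+g^k)^\varepsilon .
\end{aligned}
$$
Write $\iint$ for $E\int_0^T\!\int_D dx\,dt$, and let $F=(F^0,\dots,F^d)$. By the bound on (13),
$$
\iint\big(h^2+|F|^2+|G|^2\big)\le C\Lambda' \tag{14}
$$
uniformly in $\varepsilon$.

Apply Itô's formula to $h_t(x)^2$ and take expectations. Then multiply by $\zeta(x)^2$ and integrate by parts in $x$. We obtain
$$
0\le E\|\zeta h_T\|^2=E\|\zeta\psi^\varepsilon\|^2+\iint\big[\mathcal I-2\zeta^2h\,(Vz)^\varepsilon\big],
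$$
where
$$
\mathcal I=-2(a^{ij}\partial_jh+F^i)(\zeta^2\partial_ih+2\zeta h\,\partial_i\zeta)+2\zeta^2hF^0+\zeta^2|\sigma^*\nabla h+G|^2 .
$$
The terms of $\mathcal I$ that are quadratic in $\nabla h$ add up to $-\zeta^2|\rho^*\nabla h|^2\le-\lambda\zeta^2|\nabla h|^2$. Young's inequality gives
$$
\mathcal I\le-\tfrac\lambda2\zeta^2|\nabla h|^2+C\big(h^2|\nabla\zeta|^2+h^2+|F|^2+|G|^2\big).
$$
Now use (14) and $|\nabla(\zeta h)|^2\le2\zeta^2|\nabla h|^2+2h^2|\nabla\zeta|^2$. For a constant $C_0=C_0(d,K,\lambda)$, we get
$$
\frac\lambda4\iint|\nabla(\zeta h)|^2\le C\Lambda'+\iint\big[C_0|\nabla\zeta|^2h^2-2\zeta^2h\,(Vz)^\varepsilon\big].
$$
Since $V$ and $\nabla\zeta$ are bounded, the last integral converges as $\varepsilon\to0$ to
$$
\iint\big(C_0|\nabla\zeta|^2-2V\zeta^2\big)z^2\le\iint\big(4C_0\zeta\sqrt V-2V\zeta^2\big)z^2\le2C_0^2\|z\|_{\mathbb L}^2 .
$$
Here we used (12) and the inequality $4C_0r-2r^2\le2C_0^2$.

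Thus $\limsup_{\varepsilon\to0}\|\zeta z^\varepsilon\|_{\mathbb H}^2\le C\Lambda'$, while $\zeta z^\varepsilon\to\zeta z$ in $\mathbb L$. Weak compactness in $\mathbb H$ proves the lemma. ∎

### 3.4. Proof of the theorem

Let $v^n=\hat ER^n$ and
$$
\chi_n=\min\{1,(n\delta-1)^+\}.
$$
The function $\chi_n$ is Lipschitz, has compact support in $D$, and satisfies $|\nabla\chi_n|^4\le V_n$ almost everywhere. Also $\chi_n\to1$ at every point of $D$.

A sequence that is bounded in $L^2$ and converges almost everywhere has its limit in $L^2$ and converges weakly to it. By Lemmas 1 and 2, this applies to $R^n_t$ for each $t$. It also applies to $R^n$ and $\chi_n^2R^n$ as functions of $(t,\omega,\hat\omega,x)$. In particular $R_t\in L^2$. Since $\hat E$ is a contraction on $L^2$,
$$
v^n_t\rightharpoonup v_t\ \text{ in }L^2(\Omega\times D)\text{ for each }t,\qquad v^n\rightharpoonup v\ \text{ and }\ \chi_n^2v^n\rightharpoonup v\ \text{ in }\mathbb L. \tag{15}
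$$

*The equation.* Fix $t$ and $\phi\in C_c^\infty(D)$. For large $n$ we have $V_n\phi=0$. By Lemma 1, $v^n$ then satisfies (2) for this $\phi$ with $V=0$. Each term of (2) containing $z$ is a bounded linear map, of $z_t\in L^2(\Omega\times D)$ or of $z\in\mathbb L$, into $L^2(\Omega)$. So (15) lets us pass to the limit, and $v$ is a $0$-solution.

*The boundary condition.* Lemmas 1 and 3 give $\|\chi_n^2v^n\|_{\mathbb H}^2\le C\Lambda$ for all $n$. By (15) and weak compactness, $v\in\mathbb H$. Hence $v$ is a solution of (1).

*Uniqueness.* We use Itô's formula for the squared norm ([6]; [11, Theorem 4.2.5]) in the following form. Suppose that $e\in\mathbb H$ and that, for every $t$, almost surely,
$$
e_t=\int_0^tF_s\,ds+\int_0^tG^k_s\,dw^k_s\quad\text{in }H^{-1}(D),
$$
where $F$ and $G$ are predictable and square integrable, with values in $H^{-1}(D)$ and $L^2(D;\ell_2)$. Then, for every $t$,
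$$
E\|e_t\|^2=E\int_0^t\big(2\langle F_s,e_s\rangle+\|G_s\|^2\big)\,ds .
$$

Let $u$ be any solution of (1). The formula applies to $e=u-v$, with $F=Le$ and $G^k=M^ke$. By (A1) and (A2),
$$
2\langle Le,e\rangle+\sum_k\|M^ke\|^2\le-\lambda\|\nabla e\|^2+C\|e\|\,\|\nabla e\|+C\|e\|^2\le C\|e\|^2 .
$$
Gronwall's lemma gives $E\|u_t-v_t\|^2=0$ for every $t\in[0,T]$. ∎
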